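\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\meas}{meas}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{The Gallay--Slijep\v{c}evi\'c flux bound\\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallay and Slijep\v{c}evi\'c proved a universal bound on the time-integrated
energy flux in an extended dissipative system. They deduced that in
dimensions one and two, relatively compact trajectories with bounded energy
density converge on average to the set of equilibria. Their proof rests on
a comparison argument and on the blow-up threshold of a Riccati equation.
We obtain the same bound, in every dimension and with the same constant, by
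multiplying the energy balance by a squared weight and integrating over the
exterior of the domain. The same inequality gives their dissipation
estimates and their convergence theorem.
\end{abstract}

\section{The results and their history}

Let $N\ge1$ and $\beta>0$. We consider continuous functions $e,d\ge0$ and a
continuous vector field $f$, defined for $x\in\R^N$ and for $t$ in $[0,T]$
or $[0,\infty)$, such that
\begin{equation}\label{hyp}
 \partial_t e=\dv f-d\quad\text{in distributions},\qquad |f|^2\le\beta d .
\end{equation}
Let $B_R$ be the open ball of radius $R>0$ about the origin, and let
$\omega_N$ be the area of the unit sphere, with $\omega_1=2$. The energy
that enters $B_R$ up to time $T>0$, and the energy dissipated there, are
\[
 F(R,T)=\int_0^T\!\!\int_{\partial B_R} f\cdot\frac{x}{|x|}\dd\sigma\dd t,
 \qquad D(R,T)=\int_0^T\!\!\int_{B_R} d\dd x\dd t .
\]
Put $h_N=K_{N/2}/K_{N/2-1}$, where $K_\mu$ is the modified Bessel function.
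In particular $h_1=1$.

The following three theorems are due to Gallay and Slijep\v{c}evi\'c
\cite{GS}, apart from the explicit constant in Theorem~\ref{diss}(d). The
first is the central estimate of that paper, and the third is its main
dynamical consequence.

\begin{theorem}[{\cite[Propositions 3.1 and 3.4]{GS}}]\label{flux}
Assume \eqref{hyp} and $e(\cdot,0)\le e_0$, where $e_0>0$. Put
$\kappa=\sqrt{e_0/(\beta T)}$.
\begin{enumerate}
\item[(a)] If $N=1$, then
$\bigl|\int_0^T f(x_0,t)\dd t\bigr|\le\sqrt{\beta Te_0}$ for all $x_0\in\R$.
\item[(b)] For all $N\ge1$ and $R>0$,
$F(R,T)\le\omega_NR^{N-1}\sqrt{\beta Te_0}\;h_N(\kappa R)$.
\end{enumerate}
\end{theorem}

The cases $e_0=0$ and $\beta=0$ of (a) follow by taking limits.

\begin{theorem}[{\cite[Section 4]{GS}}]\label{diss}
Under the same hypotheses:
\begin{enumerate}
\item[(a)] $D(R,T)\le e_0|B_R|+\omega_NR^{N-1}\sqrt{\beta Te_0}\,h_N(\kappa R)$.
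For $N=1$ the right side is $2e_0R+2\sqrt{\beta Te_0}$.
\item[(b)] If $N=2$, then $D(R,T)\le(2\pi\beta+o(1))\,T/\log(\sqrt T/R)$ as
$\sqrt T/R\to\infty$.
\item[(c)] If $N\ge3$, then
$\limsup_{T\to\infty}D(R,T)/T\le\beta(N-2)\omega_NR^{N-2}$.
\item[(d)] Let $J_T=\{r>0:\int_{B_r}e(x,T)\dd x\ge\int_{B_r}e(x,0)\dd x\}$.
If $D(R,T)>0$, then
\[
 \int_{J_T\cap[R,\infty)}r^{1-N}\dd r\le\frac{\omega_N\beta T}{D(R,T)} .
\]
This part needs no bound on $e(\cdot,0)$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) contain Corollaries 4.1--4.3 of \cite{GS} with their
constants. In (b), take $R$ fixed, $R=R_0T^\gamma$ with $\gamma<1/2$, or
$R=R_0\sqrt T/\log T$. Part (d) shows that
$\int_{J_T\cap[1,\infty)}r^{1-N}\dd r<\infty$ unless $d\equiv0$ on
$\R^N\times[0,T]$. This is Proposition 4.4 of \cite{GS}; see Remark 4.6
there.

An \emph{extended dissipative system} is a continuous semiflow $\Phi$ on a
metrizable space $X$, together with continuous functions $e_v,d_v\ge0$ and
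a continuous vector field $f_v$ on $\R^N$ for each $v\in X$, such that:
\begin{itemize}
\item $(e_v,f_v,d_v)$ depends continuously on $v$, uniformly on compact
subsets of $\R^N$;
\item $|f_v|^2\le b(e_v)d_v$ for a fixed nondecreasing function
$b:[0,\infty)\to[0,\infty)$;
\item $\partial_te=\dv f-d$ in distributions along every trajectory;
\item if $d\equiv0$ along the whole trajectory of $v$, then $v$ is an
equilibrium.
\end{itemize}
The last condition is the weakest form of axiom A3 of \cite{GS}. A
trajectory with bounded energy density, say $e\le E$, satisfies \eqref{hyp}
for any positive $\beta\ge b(E)$.

For $N\le2$, put $\Psi_1(T)=\sqrt T$ and $\Psi_2(T)=\log T$. Call a Borel set
$A\subset X$ \emph{rare} for a trajectory $u$ if
\[
 \meas\{t\in[0,T]:u(t)\in A\}=O\bigl(T/\Psi_N(T)\bigr)\qquad(T\to\infty).
\]
Let $\bar\omega(u)$ be the set of points of $X$ that have no rare open
neighbourhood.

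\begin{theorem}[{\cite[Propositions 5.1 and 5.4]{GS}}]\label{conv}
Consider an extended dissipative system on $\R^N$ with $N\le2$.
\begin{enumerate}
\item[(a)] Every nonequilibrium point has an open neighbourhood that is rare
for all trajectories with bounded energy density.
\item[(b)] If such a trajectory $u$ is relatively compact, then
$\bar\omega(u)$ is a nonempty compact set of equilibria. The complement of
each open neighbourhood of $\bar\omega(u)$ is rare for $u$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
Convergence on average was first proved in \cite{GS01}, for particular
equations and without a rate. The only earlier proof of Theorem~\ref{flux}
in all dimensions that I know is the one in \cite{GS}. It derives a
nonlinear integral inequality for $R\mapsto F(R,T)$ and compares $F$ with a
rescaled solution of
\[
 H'+\frac{N-1}{r}H=H^2-1 .
\]
If the bound failed, that solution would blow up. An appendix supplies the
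required analysis of this equation. It constructs a stable manifold by a
contraction argument, continues it globally, finds its asymptotics at $0$
and $\infty$, proves that it is the blow-up threshold, and identifies it
with $h_N$. Proposition 4.4 is proved by a separate Riccati inequality.

The lattice version \cite{S} compares the flux with a recursively defined
sequence in the same way. The paper \cite{GSa} extends the one-dimensional
theory to energy densities not known to be bounded, under further
structural hypotheses. The later papers \cite{GSb,GSc} use weighted or
localized energy estimates for specific equations with one unbounded
direction. That setting does not include Theorem~\ref{flux}(b) for $N\ge2$
or the planar case of Theorem~\ref{conv}.

\paragraph{What is new.}
The contribution is the proof of Theorems~\ref{flux} and~\ref{diss}. We
apply a weight only \emph{outside} the domain, so that the flux appears as
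the boundary term. All the dissipation outside is then spent on absorbing
the cross term. This bounds the flux by a quadratic functional of the
weight, and an explicit weight gives exactly the constant of \cite{GS}. The
proof uses no nonlinear differential equation, comparison principle or
blow-up argument, and no asymptotics of $h_N$.

The tools are classical. The squared weight is that of Caccioppoli's
inequality. The link between Riccati inequalities and quadratic forms goes
back to Legendre and Jacobi; see \cite{JMV} for a multidimensional
treatment. The cutoffs in Section~\ref{sec:diss} are adapted from the usual
computation of the capacity of an annulus. The function $g$ below occurs in
the last step of the appendix of \cite{GS}, where it serves to identify
$h_N$. The short deduction of Theorem~\ref{conv} follows \cite{GS01,GS}, and
is included to make the proof complete.

\section{Proof of the flux bound}\label{sec:flux}

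Fix $T$ and set
\[
 P(x)=\int_0^Tf(x,t)\dd t,\qquad q(x)=\int_0^Td(x,t)\dd t,\qquad
 \delta(x)=e(x,T)-e(x,0).
\]
Integrating \eqref{hyp} in time and using the Cauchy--Schwarz inequality,
we get
\begin{equation}\label{static}
 \dv P=q+\delta,\qquad |P|^2\le\beta Tq .
\end{equation}
Both $P$ and its distributional divergence are continuous, so their
mollifications converge locally uniformly. The divergence theorem therefore
applies to $P$ times any compactly supported Lipschitz function.

Let $\Omega$ be a smooth bounded domain or, if $N=1$, possibly an open
half-line. Let $n$ be its outward normal, and put
$U=\R^N\setminus\overline\Omega$. The energy entering $\Omega$ is
$F_\Omega=\int_{\partial\Omega}P\cdot n$.

\begin{lemma}
If $\varphi$ is a compactly supported Lipschitz function on $\overline U$
and $\varphi=1$ on $\partial\Omega$, then
\begin{equation}\label{key}
 F_\Omega\le\int_U\bigl(\beta T|\nabla\varphi|^2-\delta\varphi^2\bigr).
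\end{equation}
\end{lemma}

\begin{proof}
The outward normal of $U$ is $-n$, so
\[
 F_\Omega=-\int_U\dv(\varphi^2P)
 =\int_U\bigl(-2\varphi\nabla\varphi\cdot P-q\varphi^2-\delta\varphi^2\bigr).
\]
By \eqref{static},
$|2\varphi\nabla\varphi\cdot P|\le2|\varphi|\sqrt q\,\sqrt{\beta T}\,
|\nabla\varphi|\le q\varphi^2+\beta T|\nabla\varphi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flux}]
In each case we exhibit a smooth function $w>0$ on $\overline U$, decaying
exponentially together with its gradient, such that
\[
 \Delta w=\kappa^2w\ \text{ in }U,\qquad w=1\ \text{ on }\partial\Omega .
\]
Given such a $w$, apply \eqref{key} to
$\varphi=(w-\varepsilon)_+/(1-\varepsilon)$, use
$-\delta\le e_0=\beta T\kappa^2$, and let $\varepsilon\downarrow0$. This gives
\begin{equation}\label{cap}
 F_\Omega\le\beta T\int_U\bigl(|\nabla w|^2+\kappa^2w^2\bigr)
 =\beta T\int_U\dv(w\nabla w)=-\beta T\int_{\partial\Omega}\partial_nw .
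\end{equation}

(a) Take $\Omega=(-\infty,x_0)$ or $(x_0,\infty)$, and
$w=\exp(-\kappa|x-x_0|)$. Then \eqref{cap} reads
$\pm P(x_0)\le\beta T\kappa=\sqrt{\beta Te_0}$.

(b) Take $\Omega=B_R$ and $w(x)=g(\kappa|x|)/g(\kappa R)$, where
$g(r)=r^{1-N/2}K_{N/2-1}(r)$. The standard identities
\begin{equation}\label{bessel}
 (r^{-\mu}K_\mu)'=-r^{-\mu}K_{\mu+1},\qquad (r^\mu K_\mu)'=-r^\mu K_{\mu-1}
\end{equation}
give $r^{N-1}g'=-r^{N/2}K_{N/2}$, and then $(r^{N-1}g')'=r^{N-1}g$. Hence
$\Delta w=\kappa^2w$, and $-\partial_nw=\kappa h_N(\kappa R)$ on
$\partial B_R$. So \eqref{cap} is the stated bound.
\end{proof}

The facts about $K_\mu$ used here follow directly from its integral
representation $K_\mu(r)=\frac12\int_\R\exp(\mu s-r\cosh s)\dd s$. This
formula shows that $K_{-\mu}=K_\mu>0$, and that
$K_\mu(r)\le K_\mu(1)\exp(1-r)$ for $r\ge1$. Differentiating in $r$ gives
$-2K_\mu'=K_{\mu+1}+K_{\mu-1}$. The $s$-derivative of the integrand has
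integral zero, which gives $2\mu K_\mu/r=K_{\mu+1}-K_{\mu-1}$. The sum and
the difference of these two relations are \eqref{bessel}.

\section{Dissipation and convergence}\label{sec:diss}

\begin{proof}[Proof of Theorem~\ref{diss}]
By \eqref{static}, $D(R,T)=F(R,T)-\int_{B_R}\delta$. So (a) follows from
Theorem~\ref{flux}.

For the other parts, let $L>R$ and let $A\subset[R,L]$ be measurable with
$\rho:=\int_Ar^{1-N}\dd r>0$. Define
\[
 \varphi(x)=\chi(|x|),\qquad
 \chi(r)=\frac1\rho\int_{A\cap(r,\infty)}s^{1-N}\dd s .
\]
This Lipschitz function takes values in $[0,1]$, equals $1$ on
$\overline{B_R}$, and vanishes outside $B_L$. Moreover
$\int|\nabla\varphi|^2=\omega_N/\rho$. Thus \eqref{key} with $\Omega=B_R$
gives
\begin{equation}\label{D}
 D(R,T)\le\frac{\omega_N\beta T}{\rho}-\int_{\R^N}\delta\varphi^2 .
\end{equation}

For (b) and (c), take $A=[R,L]$ and use $-\int\delta\varphi^2\le e_0|B_L|$.
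If $N=2$, put $\lambda=\log(\sqrt T/R)$ and $L=\sqrt T/\lambda$. Then, as
$\lambda\to\infty$,
\[
 D(R,T)\le\frac{2\pi\beta T}{\lambda-\log\lambda}+\frac{\pi e_0T}{\lambda^2}
 =(2\pi\beta+o(1))\frac T\lambda .
\]
If $N\ge3$, then $\rho=(R^{2-N}-L^{2-N})/(N-2)$. Divide \eqref{D} by $T$,
let $T\to\infty$, and then let $L\to\infty$.

For (d), take $A=J_T\cap[R,L]$. Since
$\varphi(x)^2=\int_{|x|}^\infty2\chi|\chi'|\dd r$ and $\chi'=0$ almost
everywhere off $A$, Fubini's theorem gives
\[
 \int_{\R^N}\delta\varphi^2
 =\int_A2\chi(r)|\chi'(r)|\Bigl(\int_{B_r}\delta\Bigr)\dd r\ge0 .
\]
So \eqref{D} yields $\rho\le\omega_N\beta T/D(R,T)$. This is also true if
$\rho=0$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
(a) For integers $k\ge1$, define
\[
 W_k(v)=\int_0^k\!\!\int_{B_k}d_{\Phi(s)v}(x)\dd x\dd s,\qquad
 V_k=\{v\in X:W_k(v)>1/k\}.
\]
Each $W_k$ is continuous, so $V_k$ is open. If $v$ is not an equilibrium,
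the nondecreasing sequence $W_k(v)$ is eventually positive, so $v$ lies in
some $V_k$. For a trajectory $u$ with bounded energy density, Markov's
inequality and Theorem~\ref{diss}(a),(b) give
\[
 \meas\{t\le T:u(t)\in V_k\}\le k\int_0^TW_k(u(t))\dd t
 \le k^2D(k,T+k)=O\bigl(T/\Psi_N(T)\bigr).
\]

(b) The complement of $\bar\omega=\bar\omega(u)$ is the union of all rare
open sets. Thus $\bar\omega$ is closed, and by (a) it consists of
equilibria. Let $\Gamma$ be the closure of the trajectory, which is compact.
The open set $X\setminus\Gamma$ is never visited, so
$\bar\omega\subset\Gamma$ and $\bar\omega$ is compact.

If $V\supset\bar\omega$ is open, the compact set $\Gamma\setminus V$ is
covered by finitely many rare open sets. Hence $X\setminus V$ is rare. If
$\bar\omega$ were empty, we could take $V=\emptyset$. This is impossible,
because $X$ is not rare.
\end{proof}

This completes the proofs of Theorems~\ref{flux}--\ref{conv}. The two
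appendices are complements.

\appendix
\section{The flux bound is attained}

Fix $N,R,T,\beta,e_0$. Let $w(x)=g(\kappa|x|)/g(\kappa R)$ for all $x\ne0$;
this is a strictly decreasing function of $|x|$. Choose a smooth concave
function $\theta$ on $[0,\infty)$ that equals $s$ for $s\le1$ and is constant
for $s\ge g(\kappa R/2)/g(\kappa R)$. Then $z=\theta(w)$ extends to a smooth
positive function on $\R^N$ that equals $w$ outside $B_R$. By concavity,
$\Delta z\le\kappa^2w\,\theta'(w)\le\kappa^2z$. Therefore
\[
 e=e_0\Bigl(1-\frac tT\Bigr),\qquad f=-\beta\frac{\nabla z}{z},\qquad
 d=\frac{|f|^2}{\beta}+\beta\Bigl(\kappa^2-\frac{\Delta z}{z}\Bigr)
\]
satisfy \eqref{hyp} on $\R^N\times[0,T]$, with $e,d\ge0$. On $\partial B_R$
we have $f\cdot n=\beta\kappa h_N(\kappa R)$, so equality holds in
Theorem~\ref{flux}(b). Thus the bound cannot be improved using only
\eqref{hyp} on $[0,T]$ and $e(\cdot,0)\le e_0$. No claim of sharpness is
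made for any particular equation.

\section{The Navier--Stokes application}

We also recover Propositions 6.3 and 6.4 of \cite{GS}. The interpolation
step follows that paper. A stronger conclusion was later proved in
\cite{GSb}.

Let $u$ solve the Navier--Stokes equations on $\R\times\T$, where
$\T=\R/\mathbb Z$. Its vorticity $\omega=\partial_1u_2-\partial_2u_1$
satisfies $\partial_t\omega+u\cdot\nabla\omega=\Delta\omega$. Write
$\langle\cdot\rangle$ for the mean over $x_2\in\T$, and put
$m=\langle u_2\rangle$. As in \cite{GS}, $u$ is bounded at each time and
smooth for $t>0$, and
\[
 \langle u_1\rangle=0,\qquad|\omega|\le M,\qquad
 \langle|\partial_1\partial_2\omega|^2\rangle\le M_1^2,\qquad
 |m|\le M_2(1+t)^\gamma .
\]

\medskip\noindent\textbf{Claim.}
\emph{Let $0\le\gamma\le\alpha\le1/2$. There is a constant $C$ such that,
for every $T\ge1$ and all $t\in[0,T]$ outside a set of measure at most
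$CT^{\alpha+1/2}$,}
\[
 |\omega(x,t)|\le CT^{-(\alpha-\gamma)/3}\qquad\text{\emph{whenever}}\quad
 |x_1|\le L:=T^{(\alpha+2\gamma)/3}.
\]

\begin{proof}
We have $\Delta u_1=-\partial_2\omega$. For $j\ne0$, the $j$th Fourier
coefficient $c_j(x_1)$ of $u_1$ is therefore a bounded function with
$|c_j''-(2\pi j)^2c_j|\le2\pi|j|M$. The Green function of
$-\partial_1^2+(2\pi j)^2$ is positive with integral $(2\pi j)^{-2}$, so
$|c_j|\le M/(2\pi|j|)$. As $c_0=0$, Parseval's identity gives
$\langle u_1^2\rangle\le M^2$.

The functions
\[
 e=\tfrac12\langle\omega^2\rangle,\qquad
 f=\langle\omega\,\partial_1\omega-\tfrac12u_1\omega^2\rangle,\qquad
 d=\langle|\nabla\omega|^2\rangle
\]
satisfy $\partial_te=\partial_1f-d$. On each circle $\{x_1\}\times\T$, the
oscillation of $\omega^2/2$ is at most $M\sqrt d$, and $u_1$ has mean zero.
Hence $|f|\le M(1+M)\sqrt d$. Apply Theorem~\ref{diss}(a) with $N=1$,
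$e_0=M^2/2$ and $\beta=M^2(1+M)^2$, starting at time $\tau>0$, and let
$\tau\downarrow0$. We obtain $D(R,T)\le2e_0R+2\sqrt{\beta Te_0}$, which is
Proposition 6.3 of \cite{GS}.

By Markov's inequality, outside a set of times of measure at most
$CT^{\alpha+1/2}$,
\[
 \int_{-2\sqrt T}^{2\sqrt T}d(x_1,t)\dd x_1\le T^{-\alpha}.
\]
Fix such a time, and let $|x_1|\le L$. Note that $L\le\sqrt T$. Comparing
$\langle\omega\rangle=\partial_1m$ with its mean over $[x_1,x_1+L]$ gives
\[
 |\langle\omega\rangle(x_1)|\le\frac{CT^\gamma}{L}+L^{1/2}T^{-\alpha/2}
 =(C+1)T^{-(\alpha-\gamma)/3}.
\]
The function $\eta=\langle|\partial_2\omega|^2\rangle^{1/2}\le\sqrt d$ is
$M_1$-Lipschitz in $x_1$. Comparing it with its mean over $[x_1,x_1+\ell]$,
where $\ell=T^{-\alpha/3}\le1$, gives
\[
 \eta(x_1)\le M_1\ell+\ell^{-1/2}T^{-\alpha/2}=(M_1+1)T^{-\alpha/3}.
\]
Since $|\omega|\le|\langle\omega\rangle|+\eta$, the claim follows.
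\end{proof}

\begin{thebibliography}{9}

\bibitem{GS01} Th.~Gallay and S.~Slijep\v{c}evi\'c, \emph{Energy flow in
extended gradient partial differential equations}, J.~Dynam. Differential
Equations \textbf{13} (2001), 757--789.

\bibitem{GS} Th.~Gallay and S.~Slijep\v{c}evi\'c, \emph{Distribution of
energy and convergence to equilibria in extended dissipative systems},
arXiv:1212.1573. Numbering refers to the version of December 2012.

\bibitem{GSa} Th.~Gallay and S.~Slijep\v{c}evi\'c, \emph{Energy bounds for
the two-dimensional Navier--Stokes equations in an infinite cylinder},
arXiv:1308.1544.

\bibitem{GSb} Th.~Gallay and S.~Slijep\v{c}evi\'c, \emph{Uniform boundedness
and long-time asymptotics for the two-dimensional Navier--Stokes equations
in an infinite cylinder}, arXiv:1402.6563.

\bibitem{GSc} Th.~Gallay and S.~Slijep\v{c}evi\'c, \emph{Diffusive
relaxation to equilibria for an extended reaction-diffusion system on the
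real line}, arXiv:2106.15137.

\bibitem{JMV} B.~J.~Jaye, V.~G.~Maz'ya and I.~E.~Verbitsky, \emph{Existence
and regularity of positive solutions to elliptic equations of Schr\"odinger
type}, arXiv:1103.0698.

\bibitem{S} S.~Slijep\v{c}evi\'c, \emph{The energy flow of dissipative
systems on infinite lattices}, arXiv:1301.3304.

\end{thebibliography}
\end{document}
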